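\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bc}{{\mathbf c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Closed Surfaces of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.-Y.~Chen conjectured that round spheres are the only closed surfaces
in $\R^3$ whose position vector is a finite sum of eigenfunctions of the
Laplacian. We prove this, for immersed surfaces of any genus and any
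type, outside an explicit set of spectra which is countable up to scale:
the eigenvalues involved must be proportional to numbers $n(n+1)$ with
$n$ rational, and satisfy a resonance relation. For surfaces of constant
mean curvature and for Willmore surfaces we prove the conjecture with no
restriction on the spectrum.
\end{abstract}
\maketitle

\section{Introduction}

A closed plane curve, run through at unit speed, has infinitely many
Fourier modes unless it is a circle \cite{C1}. Indeed, if the complex
velocity is a trigonometric polynomial of modulus one, then it is
invertible among trigonometric polynomials and must be a monomial. On a
surface the Fourier modes are replaced by the eigenfunctions of the
induced metric. These depend on the surface, and their products are in
general infinite sums of eigenfunctions, so the argument breaks down.

The relevant notion is due to Chen \cite{C1}.

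\begin{definition}
An immersion $x:M\to\R^3$ of a closed connected surface is of
{\em finite type}, or more precisely of {\em $k$-type}, if, after a
translation,
$$
x=x_1+\dots+x_k,\qquad \Delta x_j=-\lambda_jx_j,\qquad
0<\lambda_1<\dots<\lambda_k,
$$
where no $x_j:M\to\R^3$ is identically zero and $\Delta$ is the
Laplacian of the induced metric. We call $\lambda_1,\dots,\lambda_k$
the {\em eigenvalues}, or the {\em spectrum}, of $x$.
\end{definition}

Such an immersion solves the equation
\begin{equation}\label{eq:P}
P(\Delta)x=0,\qquad P(\mu)=\prod_{j=1}^k(\mu+\lambda_j),\qquad P(0)\neq0.
\end{equation}
By Takahashi's theorem \cite{T}, a closed surface of $1$-type in $\R^3$
is a round sphere. Chen's {\em finite type conjecture} states that there
is no other closed surface of finite type in $\R^3$; it is Conjecture~1
of \cite{C3,C4}.

\begin{remark}
The conjecture has been checked on explicit families, such as tubes
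\cite{C2}, quadrics \cite{CD}, cyclides of Dupin \cite{DDV} and certain
surfaces of revolution \cite{CI}. Under the assumption of constant mean
curvature, types two and three were excluded in \cite{CL} and \cite{HV}.
We refer to \cite{C4} for a survey.
\end{remark}

We make no assumption on the genus, the type or the shape of the surface.
Our main result, Theorem~\ref{thm:main}, says that, after a dilation,
one eigenvalue equals $2$ and
$$
\lambda_j=n_j(n_j+1),\qquad n_j\in\Q,\qquad j=1,\dots,k,
$$
with a further relation when $k\geq2$. Thus, up to scale, a counterexample
can only have one of countably many explicit spectra. We deduce the
conjecture in full for surfaces of constant mean curvature and for
Willmore surfaces. For general surfaces we do not exclude the remaining
spectra, so the conjecture is not completely settled here.

The proof continues $x$ into the complex domain. There $x$ must blow up
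or grow very fast, and where it is largest the surface is close to a
complex sphere. The eigenvalues are then read off from an asymptotic
expansion at infinity. Several classical ideas are used: the separation
of $z$ from $\bar z$ \cite{V}, Nevanlinna's estimate of logarithmic
derivatives, rescaling at points of maximum modulus in the manner of
Wiman--Valiron and Zalcman \cite{H,Z}, and uniqueness for Fuchsian
equations \cite{BG}. The growth of pole orders under $\Delta$, which
drives Lemma~\ref{lem:null}, is also the mechanism of \cite{C2,CD}.

\noindent{\it Notation}.
Immersions are smooth and $\Delta=\operatorname{div}\grad$. A dot denotes
the complex bilinear extension of the scalar product to $\C^3$, and
$|\cdot|$ the Hermitian norm. A vector $\ell$ is {\em null} if
$\ell\cdot\ell=0$. A {\em null basis} is a basis $e_0,e_1,e_2$ of $\C^3$
whose only non-zero products are $e_1\cdot e_1=1$ and
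$e_0\cdot e_2=\frac12$. Given one, we put
$$
\bc(\theta)=e_0+\theta e_1-\theta^2e_2,\qquad\text{so that}\qquad
\bc(\theta)\cdot\bc(\theta')=-\tfrac12(\theta-\theta')^2 .
$$
The letters $c,C$ denote constants which may change from line to line.

\section{Complexified surfaces}

We fix a closed surface of finite type and, passing to a double cover,
suppose it oriented. Put $X=(x_1,\dots,x_k)$ and
$\Lambda X=(\lambda_1x_1,\dots,\lambda_kx_k)$. If $z$ is a conformal
coordinate and $w=\bar z$, the metric is $\rho\,dz\,dw$ and
\begin{equation}\label{eq:sys}
x_z\cdot x_z=x_w\cdot x_w=0,\qquad \rho=2x_z\cdot x_w,\qquad
4X_{zw}=-\rho\Lambda X .
\end{equation}
Smooth solutions of analytic elliptic systems are analytic \cite{M}, so
$X$ is real analytic.

Write $M=S/\Gamma$, where the universal cover $S$ carries an invariant
conformal metric $g_S$ of curvature $1$, $0$ or $-1$, and let $\bar S$ be
the conjugate Riemann surface. On $S\times\bar S$ put
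$$
\tau(p,q)=\tfrac12\operatorname{dist}_{g_S}(p,q),\qquad
\Omega_T=\{\tau<T\}.
$$
We identify $S$ with the diagonal. Let $T_*>0$ be the supremum of the $T$
for which $X$ extends holomorphically to $\Omega_T$. The extension is
$\Gamma$-invariant and satisfies \eqref{eq:sys}, with $z$ and $w$ now
independent. The sets $\{\tau\leq T\}$ are compact modulo $\Gamma$.
Tensors on $\Omega_{T_*}$ are measured with $g_S$.

If $S$ is the sphere, we choose $g_S$ so that $T_*<\pi/2$. This is
possible. The complement of $\Omega_{\pi/2}$ is the graph of the
antipodal map, an irreducible complex curve in $S\times\bar S$. If
$T_*\geq\pi/2$ for two round metrics with different antipodal maps, then
$X$ would be holomorphic off a finite set, hence everywhere by Hartogs'
theorem, hence constant.

Fix $T_0\in(0,T_*)$. At a point $\zeta=(p,q)$ with
$T_0\leq\tau(\zeta)\leq T_*$, take the standard conformal coordinates
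$z$, $w$ of $g_S$ centred at $p$, $q$, isometric at the origin, in which
the geodesic from $p$ to $q$ runs in the positive real direction. Put
$z=\theta+t$, $w=\theta-t$. In these {\em adapted coordinates}
\begin{equation}\label{eq:tau}
\tau=\tau(\zeta)-\re t+O(|t|^2+|\theta|^2),\qquad
\rho=x_\theta\cdot x_\theta ,
\end{equation}
on a ball of fixed radius, uniformly in $\zeta$.

Where $\rho\neq0$, the map $x$ is a holomorphic immersion with
non-degenerate metric, and the formulas of surface theory hold for it.
Let $N$ be a unit normal and $B$ the second fundamental form. If $\ell$
is null and $f=\ell\cdot x$, then
\begin{equation}\label{eq:darboux}
\hess f=(\ell\cdot N)B,\qquad
(\ell\cdot N)^2=-\langle\grad f,\grad f\rangle .
\end{equation}

\subsection{Tubes of finite radius}

\begin{proposition}\label{pro:finite}
If $T_*<\infty$, then $|X|(T_*-\tau)^{1/4}$ is unbounded on
$\Omega_{T_*}$.
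\end{proposition}

\begin{proof}
Put $\delta=T_*-\tau$ and suppose $|X|\leq C\delta^{-1/4}$. By
\eqref{eq:tau}, the disc $\{t=0,\ |\theta|\leq c\sqrt{\delta(\zeta)}\}$
lies in $\{\delta\geq\delta(\zeta)/2\}$. Cauchy's estimate gives
$|x_\theta(\zeta)|\leq C\delta^{-3/4}$, so $|\rho|\leq C\delta^{-3/2}$.

Move one of the two points $p,q$ along the geodesic joining them and
integrate the last equation of \eqref{eq:sys} from the diagonal. This
gives
\begin{equation}\label{eq:int}
\max_{\tau=T}|dX|\leq C+C\int_0^T\max_{\tau=a}|\rho X|\,da .
\end{equation}
After a second integration, $m(T)=\max_{\tau\leq T}|X|$ satisfies
$$
m(T)\leq C+C\int_0^T(T_*-a)^{-1/2}m(a)\,da,
$$
so $X$ is bounded, by Gronwall's lemma. Cauchy's estimate now gives
$\rho=O(\delta^{-1})$, and \eqref{eq:int} gives $dX=O(|\log\delta|)$ as
$\delta\to0$. Then $\rho=O(\log^2\delta)$, and \eqref{eq:int} shows that
$dX$ is bounded.

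Take $\zeta$ on the inner normal at a point $\zeta_0$ of
$\{\tau=T_*\}$, with $\delta=\delta(\zeta)$ small. The Cauchy data
$X,X_z,X_w$ on the disc $\{z=w,\ |z|<c\sqrt\delta\}$ are bounded
independently of $\delta$. Picard iteration therefore solves
$2X_{zw}=-(x_z\cdot x_w)\Lambda X$, with these data, on the bidisc
$|z|,|w|<c\sqrt\delta$. This bidisc contains $\zeta_0$. So $X$ extends
across every point of the smooth hypersurface $\{\tau=T_*\}$, which is
compact modulo $\Gamma$. This contradicts the definition of $T_*$.
\end{proof}

\subsection{Tubes of infinite radius}

We first show that the metric cannot degenerate.

\begin{lemma}\label{lem:null}
If $T_*=\infty$, then $\rho$ has no zeros on $S\times\bar S$.
\end{lemma}

\begin{proof}
The curves $z=\text{constant}$ and $w=\text{constant}$ meet the diagonal,
where $\rho>0$, so they are not components of $\{\rho=0\}$. If this set
is not empty, we can thus choose coordinates $z=\theta+t$, $w=\theta-t$,
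centred at a generic point of it, in which it is $\{t=0\}$. Put
$V=\Delta x\not\equiv0$. All the maps
$\Delta^iV=\sum_j(-\lambda_j)^{i+1}x_j$ are holomorphic, and
$4x_{zw}=\rho V$.

If $x_z$ vanished to order $b>0$ along $t=0$, then $x_{zw}$ would vanish
to order exactly $b-1$, and $\rho$ to order at least $b$, which is
impossible. The same holds for $x_w$. So, at the origin, $x_z$ and $x_w$
are non-zero orthogonal null vectors, and hence proportional. In a
suitable null basis,
$$
x_z=\alpha\,\bc(g),\qquad x_w=\beta\,\bc(h),\qquad
\rho=-\alpha\beta(g-h)^2,
$$
with $\alpha\beta\neq0$ and $g=h=0$ at the origin. Let $m\geq1$ be the
order of $g-h$ along $t=0$. Since $t^{2m}$ divides $x_{zw}$, it divides
$g_w$ and $h_z$, so $t^{2m-1}$ divides $(g-h)_{zw}$. For $m\geq2$ this
derivative has order exactly $m-2$. Hence $m=1$, and the linear parts of
$g$ and $h$ are $cz$ and $cw$, with $c\neq0$.

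As $V$ is orthogonal to $\bc(g)$ and $\bc(h)$, we have
$$
V=\varphi\,\bigl(e_0+\tfrac12(g+h)e_1-gh\,e_2\bigr),
$$
where, the origin being generic, $\varphi$ is $t^j$ times a unit for some
$j\geq0$. The lowest homogeneous part of $F=\varphi gh$ is therefore a
non-zero multiple of $F_0=t^j(\theta^2-t^2)$. Now
$\rho\Delta=\partial_\theta^2-\partial_t^2$, and $\rho$ is $t^2$ times a
unit. Since all $\Delta^iF$ are holomorphic, a comparison of lowest
homogeneous parts shows that all iterates of
$\mathcal D=t^{-2}(\partial_t^2-\partial_\theta^2)$ on $F_0$ are
polynomials. But
$$
\mathcal D(at^l\theta^2-bt^{l+2})
=l(l-1)a\,t^{l-4}\theta^2-\bigl(2a+(l+2)(l+1)b\bigr)t^{l-2}.
$$
Start from $l=j$, $a=b=1$, and stop as soon as $l<0$. Then $b>0$, and
also $a>0$ if $l\in\{-1,-2\}$. For each of the four possible values of
$l$, the result is not a polynomial.
\end{proof}

\begin{proposition}\label{pro:infinite}
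If $T_*=\infty$, then $|X|e^{-a\tau}$ is unbounded for every $a>0$.
\end{proposition}

\begin{proof}
Suppose $|X|\leq Ce^{C\tau}$. If $M$ is a torus, then $X$, and so $\rho$,
has a finite Fourier series. Having no complex zeros, $\rho$ is a single
exponential, and being positive on $M$ it is constant. This is absurd,
as a closed surface in $\R^3$ is not flat.

Let $M$ have genus at least two. Through either end of a geodesic
segment, $\{\tau=T\}/\Gamma$ is identified with the unit tangent bundle
of $M$. By Liouville's theorem, both identifications give the same
probability measure. For a non-zero invariant holomorphic tensor
$h\,dz^adw^b$, let $J_h(T)$ be the mean of the logarithm of its norm; it
is finite by analyticity. If we place $p$ at the centre of the Poincar\'e
disc, this norm is $c\,|h(0,w)|\cosh^{-2b}T$ on the circle $|w|=\tanh T$.
Averaging first over this circle, we see that
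$$
J_h(T)+2b\log\cosh T
$$
is non-decreasing, and constant if $h$ has no zeros. The same is true
with $a$ in place of $b$. From now on $T\geq1$.

Let $H$ and $K$ be the mean and Gaussian curvatures. By
Lemma~\ref{lem:null}, $W=\rho(H^2-K)$ is a holomorphic tensor with
$(a,b)=(1,1)$. The Gauss equation gives
$$
\rho^2W^2=16\,(x_{zz}\cdot x_{zz})(x_{ww}\cdot x_{ww}).
$$
The two factors on the right are tensors with $(a,b)=(4,0)$ and $(0,4)$,
and are non-zero because $M$ is not totally umbilical. Their means are
thus bounded below, while $J_\rho(T)=-2T+O(1)$. Hence
\begin{equation}\label{eq:lower}
J_W(T)\geq2T-C .
\end{equation}

On the other hand, let $f=\ell\cdot x$ with $\ell\neq0$ null. Neither
$f_z$ nor $f_w$ vanishes identically, for otherwise $f$ would be constant
on $M$ and $x(M)$ would lie in a line. By \eqref{eq:darboux},
$\rho H^2=-f_{zw}^2/(f_zf_w)$, so
$$
W=-(\log f_z)_w(\log f_w)_z+2(\log\rho)_{zw}.
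$$
Take adapted coordinates at a point $\zeta$ with $\tau(\zeta)=T$. For
$h=f_z,f_w,\rho$, and $C$ large, the function $v_h=CT-\log|h|$ is
positive and superharmonic on a ball of fixed radius. On a smaller ball,
the Riesz decomposition gives $\int|dv_h|\leq Cv_h(\zeta)$. As $v_\rho$ is
harmonic, its second derivatives are also bounded there by
$Cv_\rho(\zeta)$. Since $|W|^{1/2}$ is subharmonic, it follows that
$$
|W(\zeta)|^{1/2}\leq C\int|W|^{1/2}\leq C\Bigl(1+\sum_hv_h(\zeta)\Bigr).
$$
The mean of the right-hand side over $\{\tau=T\}/\Gamma$ is at most $CT$,
because $J_h(T)\geq-CT$ for each $h$. By Jensen's inequality
$J_W(T)\leq2\log(CT)$, which contradicts \eqref{eq:lower} for large $T$.
\end{proof}

\section{Parabolic surfaces of finite type}

We call {\em parabolic} a surface of $\C^3$ of the form
$$
y(\theta,s)=r(s)\,\bc(\theta)+\eta(s)\,e_2,\qquad r\neq0,\quad r'\eta'=1 .
$$
Its metric is $r^2d\theta^2+ds^2$, and $y\cdot y=r\eta$. For functions
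$a,b$ of $s$,
$$
\Delta(a\,\bc+b\,e_2)=(La)\,\bc+\Bigl(Lb-\frac{2a}{r^2}\Bigr)e_2,\qquad
La=a''+\frac{r'}{r}a' .
$$
Thus $P(\Delta)y=0$ is a pair of algebraic differential equations in
$r,\eta$. We shall need to solve them for formal series as well as for
functions.

\begin{lemma}\label{lem:ode}
Let $r,\eta$ belong to a field containing $\C$, with a $\C$-linear
derivation. If $r'\eta'=1$ and $P(\Delta)y=0$, then $r\eta=2/\lambda_j$
for some $j$.
\end{lemma}

\begin{proof}
Put $v=r'/r$. The first equation, $P(L)r=0$, reads
\begin{equation}\label{eq:v}
P\bigl((\partial+2v)(\partial+v)\bigr)1
=v^{(2k-1)}+\Pi(v,\dots,v^{(2k-2)})=0 .
\end{equation}
Here $\Pi$ is a polynomial with constant term $P(0)$, whose terms have
weight at most $2k$ when $v^{(i)}$ is given weight $i+1$.

The second equation says that $P(L)\eta$ is a linear combination of terms
$L^a(r^{-2}L^br)$. We have $\eta'=1/(rv)$ and $P(0)\neq0$. So, after
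multiplication by $r$, it takes the form $r\eta=h$, where $h$ is a
polynomial in $1/v,v,\dots,v^{(2k-2)}$. The relation $r'\eta'=1$ becomes
\begin{equation}\label{eq:h}
h'-vh=1/v .
\end{equation}

Let $Z\subset\C^{2k-1}$ be the irreducible variety defined by all the
polynomial relations between $v,\dots,v^{(2k-2)}$. It is invariant under
the local flow of \eqref{eq:v}, and \eqref{eq:h} holds on
$Z\cap\{v\neq0\}$.

The coordinate $v$ has no zeros on $Z$. Indeed, let $v(s)$ be the
holomorphic solution of \eqref{eq:v} starting at a point of $Z$. It is
not identically zero, since $P(0)\neq0$. Near $s=0$, the functions
$r=\exp\int v$ and $\eta=h/r$ satisfy $r'\eta'=1$ and the second equation
wherever $v\neq0$. That equation is linear and monic in $\eta$, with
holomorphic coefficients, so $\eta$ is holomorphic at $0$. Hence
$r'(0)\neq0$.

Next, $|v|\to\infty$ at infinity in $Z$. Otherwise there are solutions
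$v_n(s)$ in $Z$ with $v_n(0)$ bounded and
$$
\kappa_n=\max_{i\leq2k-2}|v_n^{(i)}(0)|^{1/(i+1)}\to\infty .
$$
The functions $\kappa_n^{-1}v_n(s/\kappa_n)$ solve equations of the form
\eqref{eq:v} with bounded coefficients and bounded initial data. A
subsequence converges, on a fixed disc, to a function which vanishes at
$0$ and has a non-zero jet there. By Hurwitz's theorem $v_n$ has a zero
for large $n$, which we have just excluded.

So $|1/v|$ attains its maximum on $Z$. By the maximum principle $v$ is
constant on $Z$; then $Z$ is bounded, hence a point. Thus $v$ and $h$
belong to $\C$. Finally, \eqref{eq:v} gives $P(2v^2)=0$ and \eqref{eq:h}
gives $r\eta=-1/v^2$.
\end{proof}

\subsection{Parabolic surfaces via rescaling}

The unit sphere $\{y\cdot y=1\}$ contains the parabolic surface
$$
\xi(\theta,t)=t^{-1}\bc(\theta)+t\,e_2,
\qquad\text{with metric}\qquad g_0=\frac{d\theta^2-dt^2}{t^2}.
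$$
The maps $(\theta,t)\mapsto(a\theta+b,at)$, $a\neq0$, are induced by
elements of $\mathrm{O}(3,\C)$.

\begin{proposition}\label{pro:sphere}
After a dilation of $x$, one of its eigenvalues, denoted $\lambda_*$,
equals $2$, and the following holds. There are a disc $U_0$ centred at
$1$, numbers $R_n\to\infty$, matrices $A_n\in\mathrm{O}(3,\C)$ and
holomorphic functions $u_n$ on $\{|\theta|<R_n\}\times U_0$, tending
locally uniformly to $0$, such that $e^{u_n}\xi$ is a reparametrisation
of $A_nx$ on an open subset of $\Omega_{T_*}$.
\end{proposition}

\begin{proof}
For $T_n<T_*$, let $\zeta_n$ maximise
$$
|X|\,e^{-a_n\tau}(T_n-\tau)^{1/4}
$$
on $\{\tau\leq T_n\}$, and put $m_n=|X(\zeta_n)|$, $\tau_n=\tau(\zeta_n)$.
If $T_*<\infty$, we take $a_n=0$ and $T_n\to T_*$; the maxima tend to
infinity by Proposition~\ref{pro:finite}. If $T_*=\infty$, we take
$a_n=n$. By Proposition~\ref{pro:infinite}, the maximum is at least
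$e^{T_n-1}$ for arbitrarily large $T_n$, and we take such a $T_n$ so large
that $\tau_n\geq n$. In both cases $m_n\to\infty$, $\tau_n\to T_*$ and
$$
\delta_n=\bigl(a_n+(T_n-\tau_n)^{-1}\bigr)^{-1}\to0 .
$$
We pass to subsequences freely, and assume $a_n\delta_n\to a\in[0,1]$.

In adapted coordinates at $\zeta_n$, put
$$
X_n=m_n^{-1}X(\delta_n\theta,\delta_nt),\qquad
\rho_n=\delta_n^2\,\rho(\delta_n\theta,\delta_nt).
$$
By \eqref{eq:tau} and the choice of $\zeta_n$, the maps $X_n$ converge
locally uniformly on $\C\times\{\re t>-1\}$ to a holomorphic map
$Y=(Y_1,\dots,Y_k)$ with
$$
|Y(0,0)|=1,\qquad |Y|\leq e^{-a\re t}\bigl(1+(1-a)\re t\bigr)^{-1/4}.
$$
By Liouville's theorem $Y$ depends only on $t$. It tends to $0$ as
$\re t\to\infty$, so $Y''\not\equiv0$. From
$(\partial_\theta^2-\partial_t^2)X_n=-\rho_n\Lambda X_n$ we see that,
where $Y\neq0$, the functions $\rho_n$ converge to some
$\rho_\infty(t)\not\equiv0$, and $Y''=\rho_\infty\Lambda Y$.

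The sum $\sum Y_j$ is not constant. Otherwise repeated application of
$\rho_\infty^{-1}\partial_t^2$ would give $\sum_j\lambda_j^iY_j=0$ for
$i=1,\dots,k$, and so $Y=0$. Choose a null vector $\ell$ such that
$f=\ell\cdot\sum Y_j$ is not constant, and a small disc $U_1$ on which
$Y$, $\rho_\infty$ and $df/dt$ do not vanish.

On $\C\times U_1$, the induced metrics $\rho_n(d\theta^2-dt^2)$ of $x$
converge to a metric which we write as $r(s)^2d\theta^2+ds^2$, with
$s=s(t)$. Apply \eqref{eq:darboux} to the null vectors $\ell/m_n$. It
shows that, for suitable normals, the second fundamental forms of $x$
converge too, and that their limit is
\begin{equation}\label{eq:B}
\frac{\hess f}{\sqrt{-\langle\grad f,\grad f\rangle}}
=\pm\sqrt{-1}\,\Bigl(rr'\,d\theta^2+\frac{f''}{f'}\,ds^2\Bigr),
\end{equation}
where primes now denote $d/ds$. By the Gauss--Weingarten equations, there
are $A_n\in\mathrm{O}(3,\C)$ such that $A_n\,dx$ converges. Since
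$P(0)\neq0$, Equation~\eqref{eq:P} expresses $x$ through its derivatives.
So $A_nx$ converges to an immersion $y$ with $P(\Delta)y=0$.

The Gauss equation of $y$ is $r''=r'f''/f'$, whence $r'=cf'$. If $c=0$,
then $y_\theta$ is a non-zero constant vector, and
$0=\partial_\theta P(\Delta)y=P(0)y_\theta$ is a contradiction. So we may
replace $f$ by $r$ in \eqref{eq:B}. Consider the parabolic surface
$\hat y=r\bc+\eta e_2$, with $\eta'=1/r'$. Since $r=2e_2\cdot\hat y$, it has
the same fundamental forms as $y$, by \eqref{eq:darboux}. After changing
$A_n$, we therefore have $y=\hat y+b$ with $b$ constant. The constant
vector $P(\Delta)\hat y=-P(0)b$ is a combination of $\bc(\theta)$ and $e_2$
with coefficients independent of $\theta$, so $b\in\C e_2$, and $y$ is
itself parabolic.

By Lemma~\ref{lem:ode}, $y\cdot y=2/\lambda_*$ for some eigenvalue
$\lambda_*$. Dilate so that $\lambda_*=2$; then $y=\xi(\theta,1/r(s))$.
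Shrinking $U_1$ and changing $A_n$ once more, we may assume that $y$ is a
biholomorphism onto an open set containing $\xi(\C\times\overline{U_0})$,
for some disc $U_0$ centred at $1$. The radial projections
$A_nx/\sqrt{x\cdot x}$ converge to $y$, so they can be inverted over any
compact part of this set for large $n$. We take
$u_n=\frac12\log(x\cdot x)$.
\end{proof}

\section{Radial graphs over the complex sphere}

From now on $\lambda_*=2$. The graph $e^u\xi$ has metric
$e^{2u}(g_0+du^2)$, whose Laplacian we denote by $\Delta_u$. We study
the equation
\begin{equation}\label{eq:E}
P(\Delta_u)(e^u\xi)=0,
\end{equation}
which is satisfied by $0$ and by the functions $u_n$, and is preserved by
analytic continuation.

Put $D=t\partial_t$. The vector fields $D$ and $t\partial_\theta$ act with
constant coefficients on the frame $(t^{-1}\bc,\ \bc',\ te_2)$. In this
frame, the three components of \eqref{eq:E} are therefore holomorphic
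functions, near the origin, of the variables
\begin{equation}\label{eq:var}
t^b\partial_\theta^bD^au,\qquad a+b\leq2k,
\end{equation}
with no other dependence on $\theta$ or $t$.

We have $\Delta_0=t^2\partial_\theta^2-D(D-1)$ and $\Delta_0\xi=-2\xi$. To
first order in $u$, $\Delta_u=(1-2u)\Delta_0$, and so
$(\Delta_u+2)(e^u\xi)=(\Delta_0+6)(u\xi)$. The linearisation of
\eqref{eq:E} is thus
\begin{equation}\label{eq:lin}
P_*(\Delta_0)(u\xi)=0,\qquad
P_*(\mu)=(\mu+6)\prod_{\lambda_j\neq2}(\mu+\lambda_j).
\end{equation}
By the implicit function theorem, the first component of \eqref{eq:E}
can be written
\begin{equation}\label{eq:CK}
\chi(D)u=G(u),\qquad \chi(\sigma)=P_*\bigl(-(\sigma-1)(\sigma-2)\bigr).
\end{equation}
Here $G$ is a holomorphic function of the variables \eqref{eq:var} other
than $D^{2k}u$. It vanishes at the origin, and its linear part involves
only variables with $b\geq1$. The polynomial $\chi$ has degree $2k$, and
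all its roots are real and non-zero.

Below we use $\log t$ as a coordinate, and put $U=\{|\log t|<1\}$.

\begin{lemma}\label{lem:prop}
There is $\varepsilon_0>0$ such that the following holds for solutions
$v_n$ of \eqref{eq:E} defined for $|\theta|<R_n$, where $R_n\to\infty$.
\begin{itemize}
\item[i)] If $|v_n|\leq\varepsilon_0$ for $t\in U$, then $v_n\to0$ locally
uniformly on $\C\times U$.
\item[ii)] If $v_n\to0$ locally uniformly on
$\C\times\{|\log t|<\varrho\}$ for some $\varrho>0$, then, for large $n$,
$v_n$ extends to any given bidisc in the variables $(\theta,\log t)$, and
tends to $0$ there.
\end{itemize}
\end{lemma}

\begin{proof}
In i), every limit $v$ is independent of $\theta$, by Liouville's theorem.
For small $\varepsilon_0$, the graph $e^v\xi$ is a parabolic surface near
$t=1$, with $r=e^v/t$ and $\eta=te^v$. Lemma~\ref{lem:ode} gives
$e^{2v}=2/\lambda_j$, which forces $v=0$ if $\varepsilon_0$ is small.

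For ii), apply the Cauchy--Kovalevskaya theorem to \eqref{eq:CK}. There is
$\kappa>0$ such that sufficiently small Cauchy data on
$\{t=t_0,\ |\theta-\theta_0|<|t_0|\}$ give a solution on
$\{|\log(t/t_0)|<\kappa,\ |\theta-\theta_0|<\kappa|t_0|\}$, which tends to
$0$ with the data. The equation is invariant under
$(\theta,t)\mapsto(a\theta+b,at)$, so $\kappa$ does not depend on
$(\theta_0,t_0)$. These local solutions patch together by uniqueness.
Hence $\varrho$ can be replaced by $\varrho+\kappa/2$, and we iterate.
\end{proof}

\begin{proposition}\label{pro:end}
For large $n$, the function $u=u_n$ continues holomorphically to a
neighbourhood of $\{|\theta|<1\}\times(0,1]$. As $t\to0$ it has an
asymptotic expansion
\begin{equation}\label{eq:exp}
\hat u=\sum_{\sigma\in\mathcal E}t^\sigma p_\sigma(\theta,\log t).
\end{equation}
The set $\mathcal E\subset(0,\infty)$, possibly empty, has finitely many
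elements below any bound, and each $p_\sigma\neq0$ is a polynomial in
$\log t$ with holomorphic coefficients. The expansion is locally uniform
in $\theta$ and can be differentiated term by term.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:prop} there is $R$ with the following property: every
solution bounded by $\varepsilon_0$ on $\{|\theta|<R\}\times U$ extends,
with the same bound, to $\{|\theta|<1\}\times e^{-1}U$. By invariance, a
solution bounded by $\varepsilon_0$ on
$\{|\theta|<\varrho\}\times e^{-j}U$ extends, with the same bound, to
$$
\{|\theta|<\varrho-Re^{-j}\}\times e^{-j-1}U .
$$
By Lemma~\ref{lem:prop}~ii), for large $n$ we can start with $u_n$, $j=0$
and $\varrho=2R+1$. Since $\sum e^{-j}<2$, this gives the continuation.
Now apply Lemma~\ref{lem:prop}~i) to $u(\theta_j+e^{-j}\theta,e^{-j}t)$,
with $\theta_j$ in a compact part of the unit disc. Together with
Cauchy's estimates, it shows that all $\partial_\theta^bD^au$ tend to $0$
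as $t\to0$, locally uniformly in $\theta$.

In particular the variables \eqref{eq:var} with $b\geq1$ are $O(t)$. By
\eqref{eq:CK}, the vector $\mathbf u=(u,Du,\dots,D^{2k-1}u)$ satisfies
$$
D\mathbf u=\mathsf A\mathbf u+O(|\mathbf u|^2+t),
$$
where the constant matrix $\mathsf A$ has no eigenvalue on the imaginary
axis. As $\mathbf u\to0$, variation of constants gives
$\mathbf u=O(t^\varepsilon)$ for some $\varepsilon\in(0,1)$. Here and
below, the estimates pass to all derivatives $\partial_\theta^bD^a$, by
Cauchy's estimates in $\theta$ and by the equation.

Suppose that $u=v+O(t^\gamma)$, where $v=O(t^{\varepsilon/2})$ is a finite
sum of the form \eqref{eq:exp}. Then
$G(u)=G(v)+O(t^{\gamma+\varepsilon/2})$, and $G(v)$ has an expansion of the
form \eqref{eq:exp}, by Taylor's formula. Solving the equation
$\chi(D)u=G(u)$ by variation of constants, we obtain
$u=\tilde v+O(t^{\gamma+\varepsilon/4})$, with $\tilde v$ another such
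finite sum. Induction, starting from $v=0$, completes the proof.
\end{proof}

We keep this solution $u$. The series $\hat u$ solves \eqref{eq:E}
formally.

\begin{proposition}\label{pro:rational}
The set $\mathcal E$ consists of rational numbers.
\end{proposition}

\begin{proof}
Let $\mathcal E_0$ be the set of roots of $\chi$ in $\mathcal E$. If
$\sigma\in\mathcal E\setminus\mathcal E_0$, then
$\chi(D)(t^\sigma p_\sigma)\neq0$, so $\sigma$ is an exponent of
$G(\hat u)$. It is therefore a sum of smaller elements of $\mathcal E$ and
a non-negative integer. By induction, $\mathcal E$ lies in the additive
monoid $\mathcal M$ generated by $\mathcal E_0$ and $1$.

Suppose that $\mathcal E_0$ contains an irrational number. Choose a
$\Q$-linear map $\phi:\R\to\R$ which is positive at this number and
vanishes at $1$. Put
$$
\kappa=\max_{\sigma\in\mathcal E_0}\frac{\phi(\sigma)}{\sigma}>0,\qquad
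\omega(\sigma)=\kappa\sigma-\phi(\sigma).
$$
Then $\omega$ is additive, non-negative on $\mathcal M$, zero at some point
of $\mathcal E_0$, and $\omega(1)>0$.

Consider the series with exponents in $\mathcal M$, and delete from each
all the terms with $\omega(\sigma)>0$. This operation is a ring
homomorphism. It commutes with $D$, with $\partial_\theta$ and with
substitution into power series, and it sends $t$ to $0$. Hence it kills
all the variables \eqref{eq:var} with $b\geq1$. The image $\hat u_0\neq0$
of $\hat u$ therefore solves, for each fixed $\theta$, the ordinary
differential equations to which \eqref{eq:E} reduces for functions of $t$
alone.

Fix $\theta$ such that $\hat u_0\neq0$. In the field of fractions of the
formal series in real powers of $t$ with coefficients in $\C[\log t]$, put
$$
r=t^{-1}e^{\hat u_0},\qquad \eta=te^{\hat u_0},\qquad
\partial=\sqrt{-1}\,e^{-\hat u_0}\bigl(1-(D\hat u_0)^2\bigr)^{-1/2}D .
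$$
Then $\partial r\,\partial\eta=1$, and Lemma~\ref{lem:ode} shows that
$r\eta=e^{2\hat u_0}$ is constant. As all exponents of $\hat u_0$ are
positive, $\hat u_0=0$, a contradiction.
\end{proof}

We also need to know that eigenfunctions have non-zero expansions. This
is a simple instance of the uniqueness theorem for Fuchsian equations
\cite{BG}, and we include the argument.

\begin{lemma}\label{lem:flat}
Let $\varphi$ be a holomorphic solution of $(\Delta_u+\lambda)\varphi=0$
on the domain of $u$. If $\varphi$ and its derivatives are $O(t^m)$ for
every $m$, locally uniformly in $\theta$, then $\varphi\equiv0$.
\end{lemma}

\begin{proof}
For $|\theta|\leq\frac12$ and small $t>0$, the vector
$\Phi=(\varphi,D\varphi,t\partial_\theta\varphi)$ satisfies
$$
\partial_t\Phi=t^{-1}\mathsf A\Phi+\mathsf B\,\partial_\theta\Phi,
$$
where the matrices $\mathsf A,\mathsf B$ are bounded by some $C_0$. For
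large $m$, put $d=\frac12-|\theta|-mt$, and let $\kappa<\infty$ be the
supremum of $t^{-m}d\,|\Phi|$ on $\{t>0,\ d>0\}$. Cauchy's estimate on
discs of radius $d/2$ gives $|\partial_\theta\Phi|\leq4\kappa t^m/d^2$.
Integrating from $t=0$, we find
$$
|\Phi|\leq\frac{C_0\kappa\,t^m}{m\,d}+\frac{4C_0\kappa\,t^m}{m\,d}.
$$
Thus $\kappa\leq5C_0\kappa/m$, so $\kappa=0$ if $m>5C_0$. The lemma follows
by analyticity.
\end{proof}

\section{Eigenvalues of closed surfaces of finite type}

\begin{theorem}\label{thm:main}
Let $x:M\to\R^3$ be an immersion of $k$-type of a closed connected surface.
After a dilation of $x$, one of its eigenvalues equals $2$, and:
\begin{itemize}
\item[i)] for every $j$, $\lambda_j=n_j(n_j+1)$ with $n_j$ a positive
rational number;
\item[ii)] if $k\geq2$, there is a rational number $\sigma>0$ such that
$$
\bigl(\mu+(\sigma-1)(\sigma-2)\bigr)\bigl(\mu+\sigma(\sigma+1)\bigr)
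\quad\text{divides}\quad(\mu+6)\prod_{\lambda_j\neq2}(\mu+\lambda_j).
$$
In particular $\sigma<1$ or $\sigma>2$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the dilation of Proposition~\ref{pro:sphere} and the solution
$u=u_n$ of Proposition~\ref{pro:end}. Let $P_j$ be the polynomial of degree
$k-1$ which equals $1$ at $-\lambda_j$ and vanishes at the other roots of
$P$. Then $P_j(\Delta_u)(e^u\xi)$ is an analytic continuation of $A_nx_j$,
so it has a component $\varphi_j\not\equiv0$, with
$(\Delta_u+\lambda_j)\varphi_j=0$.

By Proposition~\ref{pro:rational}, $\varphi_j$ has an asymptotic expansion
with rational exponents, and by Lemma~\ref{lem:flat} this expansion is not
zero. Let $t^\gamma p(\theta,\log t)$ be its first term. The operator
$\Delta_u+D(D-1)$ raises exponents. So the coefficient of the highest power
of $\log t$ in $p$ gives $\gamma(\gamma-1)=\lambda_j$. This proves i), with
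$n_j=\gamma-1$ or $n_j=-\gamma$.

Let $k\geq2$. Then $\hat u\neq0$, for otherwise, when $\lambda_j\neq2$, the
expansion of $\varphi_j$ would be a component of $P_j(-2)\xi=0$. Let
$\sigma=\min\mathcal E$. Taking in \eqref{eq:E} the lowest exponent, and
then the highest power of $\log t$, we obtain from \eqref{eq:lin}
$$
P_*(\Delta_0)(t^\sigma\xi)=0 .
$$
The plane spanned by $t^{\sigma-1}\bc$ and $t^{\sigma+1}e_2$ is invariant
under $-\Delta_0$, which acts on it by the matrix
$$
\begin{pmatrix}\alpha&0\\2&\beta\end{pmatrix},\qquad
\alpha=(\sigma-1)(\sigma-2),\quad\beta=\sigma(\sigma+1).
$$
The vector $t^\sigma\xi$ has coordinates $(1,1)$. It is not an eigenvector,
since $\beta+2-\alpha=4\sigma\neq0$. Hence $(\mu+\alpha)(\mu+\beta)$ divides
$P_*(\mu)$. In particular $\alpha>0$, so $\sigma\notin[1,2]$.
\end{proof}

\begin{corollary}
Any two eigenvalues of a closed surface of finite type in $\R^3$ have a
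rational ratio. If $\lambda_k\leq\frac83\lambda_1$, the surface is a round
sphere.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}~i). Suppose
$k\geq2$, and keep the notation of the last proof. If $\sigma>2$, then
$\beta>6$ is an eigenvalue, so $\lambda_k>3\lambda_1$. If $\sigma<1$, then
$\alpha$ and $\beta$ are less than $2$, so they are distinct eigenvalues.
Thus $\sigma\neq\frac12$, one of them is less than $\frac34$, and
$\lambda_k>\frac83\lambda_1$.
\end{proof}

\subsection{Constant mean curvature and Willmore surfaces}

When the surface satisfies a second equation, the leading exponent of
$\hat u$ has to be compatible with both.

\begin{corollary}
A closed immersed surface of finite type in $\R^3$ which has constant mean
curvature, or is a Willmore surface, is a round sphere.
\end{corollary}

\begin{proof}
The surface satisfies $\Delta H=0$ or $\Delta H+2H(H^2-K)=0$. By analytic
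continuation, so does the graph $e^u\xi$. To first order in $u$, and up to
the sign of $H$,
$$
H=1-\tfrac12(\Delta_0+2)u,\qquad H^2-K=0 .
$$
Suppose $k\geq2$, and let $\sigma=\min\mathcal E$. In both cases the leading
term of the equation gives $\Delta_0(\Delta_0+2)t^\sigma=0$, so that
$\sigma=1$ or $\sigma=2$. Both values were excluded in the proof of
Theorem~\ref{thm:main}. Hence $k=1$.
\end{proof}

\begin{remark}
Spectra satisfying both conditions of Theorem~\ref{thm:main} do exist, for
example $(2,20,72)$, with $\sigma=4$. When all exponents are rational, the
terms of \eqref{eq:E} containing $\theta$-derivatives cannot be separated
from the others as in Proposition~\ref{pro:rational}, and our argument
stops. The full conjecture would follow if \eqref{eq:E} had no non-zero
formal solution \eqref{eq:exp} with rational exponents. We have not proved
this.
\end{remark}

\end{document}
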